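\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lat}{\Lambda^{\vee}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mG}{\mathcal G}
\newcommand{\LE}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Hom}{Hom}

\title{Categorical Tori at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ganter's classification theorem for categorical tori, including its
sign, by restricting to finite cyclic groups. There the theorem becomes a
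congruence, which follows from a short calculation with the carries of
addition modulo $n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{categorical torus} is a Lie 2-group obtained as a central extension of
a compact torus $T$ by $\mathrm{pt}/\!\!/U(1)$. Equivalently, it is a
multiplicative bundle gerbe on $T$ \cite[Theorem~3.2.5]{Waldorf}. General
theory \cite{CJMSW,SP} attaches to it a complete invariant in $H^4(BT;\ZZ)$,
which is the group of even symmetric bilinear forms on the coweight lattice.
Ganter \cite{Ganter} built a categorical torus $\mG_J$ out of any integral
bilinear form $J$ on this lattice. Her classification theorem
\cite[Theorem~4.1]{Ganter} says that the invariant of $\mG_{-J}$ is $J+J^t$.
It shows that her construction exhausts the categorical tori, and later work on
them, such as \cite{LW,Weis}, quotes it.

The proof in \cite{Ganter} takes place in a \v{C}ech-simplicial double complex.
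It uses a hypercover of $BT$ to transport the cup product and the first Chern
classes to that complex, computes the connecting homomorphism there, and
finishes by decomposing $J$ into forms of rank one. Our aim is to replace these
steps by one observation: the theorem asserts that certain integers are equal,
so it is enough to prove them congruent modulo every $n$, and the congruence
modulo $n$ can be seen on a cyclic group of order $n$. Over a finite group,
line bundles are trivial and no covers are needed. Thus the only cochains we
have to compute with are functions on finite sets, and all forms $J$ are
treated at once.

The closest earlier work is that of Epa and Ganter \cite[Section~3]{EG}, who
deduce results about cyclic groups from the classification theorem. We argue in
the opposite direction. Remark~\ref{rem:credit} gives the sources of our
ingredients.

\section{Construction of the gerbes and their classes}\label{sec:cons}

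For $r\in\RR$, we write $\exp(r)=e^{2\pi ir}$. Let $\Lat$ be a lattice of finite
rank, put $\ft=\Lat\otimes\RR$, and write $\exp$ also for the projection from
$\ft$ to the torus $T=\ft/\Lat$. Bilinear forms on $\Lat$ are extended to $\ft$,
and $J^t(k,l)=J(l,k)$.

Let $G$ be a compact Lie group, possibly finite. A multiplicative structure on
the trivial bundle gerbe over $G$ is a hermitian line bundle $L$ on $G\times G$
with a unitary isomorphism
\[
 \alpha\colon\ L_{rs,t}\otimes L_{r,s}\longrightarrow L_{r,st}\otimes L_{s,t}
\]
over $G^3$ that satisfies the pentagon identity over $G^4$.

\begin{Construction}[{Ganter \cite[Construction~2.3]{Ganter}}]\label{cons}
Given an integral bilinear form $J$ on $\Lat$, let $\LE_J$ be the quotient of
$\CC\times\ft\times\ft$ by
\[
 (\zeta,x,y)\sim\big(\zeta\exp(J(k,y)),\,x+k,\,y+l\big),\qquad k,l\in\Lat.
\]
This is a hermitian line bundle on $T\times T$. The unit vectors
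$\sigma(x,y)=[1,x,y]$ satisfy
\begin{equation}\label{eq:shift}
 \sigma(x+k,y+l)=\exp(-J(k,y))\,\sigma(x,y).
\end{equation}
Define $\alpha$ by
\begin{equation}\label{eq:alpha}
 \alpha\big(\sigma(x+y,z)\otimes\sigma(x,y)\big)=\sigma(x,y+z)\otimes\sigma(y,z).
\end{equation}
Translating $(x,y,z)$ by $(k,l,m)\in(\Lat)^3$ multiplies both tensors by
$\exp(-J(k,y)-J(k,z)-J(l,z))$, so $\alpha$ is well defined. The pentagon
commutes because each of its arrows takes the distinguished product of
$\sigma$'s in its source to the one in its target. We set $\mG_J=(\LE_J,\alpha)$.
\end{Construction}

We recall the invariant of a pair $(L,\alpha)$. Let
$H^*_\gp(G;U(1))=\check H^*(BG_\bullet;U(1))$ be Lie group cohomology, formed
from smooth \v{C}ech cochains on covers of the manifolds $G^p$ that are
compatible with the face maps \cite[Section~1]{Brylinski}. The total
differential over $G^p$ is $\delta+(-1)^p\check\delta$, where $\delta$ is the
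alternating sum over the face maps and $\check\delta$ is the \v{C}ech
differential. Choose local unit sections $\tau$ of $L$, and define $g$ and
$\omega$ by $\tau_j=g_{ij}\tau_i$ and
\begin{equation}\label{eq:omega}
 \tau(r,st)\otimes\tau(s,t)
 =\omega(r,s,t)\cdot\alpha\big(\tau(rs,t)\otimes\tau(r,s)\big).
\end{equation}
Then $(g,\omega)$ is a 3-cocycle, and its class is denoted
$[L,\alpha]\in H^3_\gp(G;U(1))$. Replacing $\tau$ with $h\tau$ changes the
cocycle by the coboundary $(\check\delta h,\delta h)$. Since covers and sections
can be pulled back, the class is natural for homomorphisms of groups. If $G$ is
finite, then $H^*_\gp$ is ordinary group cohomology, and $[L,\alpha]$ is
represented by the function $\omega$ obtained from any global unit
section~$\tau$.

\begin{Remark}
Take the covers $\ft^p\to T^p$ and $\tau=\sigma$. For $\mG_{-J}$, the recipe
gives $\omega=1$ and the transition function $g=\exp(J(k,y))$. This is the
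cocycle assigned to $-J$ in \cite[Section~4]{Ganter}, so our sign convention
is the one used there.
\end{Remark}

The following standard facts are the ones needed to state the classification
theorem, and we assume nothing further. For a character $\chi$ of $G$, let
$c_1(\chi)\in H^2(BG;\ZZ)$ be the first Chern class of $EG\times_G\CC_\chi$.
\begin{enumerate}
\item[(i)] Isomorphism classes of multiplicative bundle gerbes on $G$ correspond
bijectively to the elements of $H^3_\gp(G;U(1))$, with $(L,\alpha)$
corresponding to $[L,\alpha]$. See \cite[Proposition~5.2]{CJMSW} and
\cite[Proposition~1.7]{Brylinski}.

\item[(ii)] The connecting homomorphism of $\ZZ\to\RR\to U(1)$, followed by the
identification $\check H^*(BG_\bullet;\ZZ)\cong H^*(BG;\ZZ)$ given by descent
along $EG\to BG$, is an isomorphism
\[
 \beta\colon\ H^p_\gp(G;U(1))\longrightarrow H^{p+1}(BG;\ZZ),\qquad p\geq1,
\]
natural in $G$. For $p=1$, its source is the group of characters. See
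\cite[Section~1]{Brylinski} and \cite{WW}. For finite $G$, the identification is
the classical one between the cohomology of the bar complex and that of $BG$.
Under it, the product of 2-cocycles $f$ and $f'$ is represented by
$f(a,b)f'(c,d)$ \cite[Section~V.3]{Brown}.

\item[(iii)] Let $\Lambda=\Hom(\Lat,\ZZ)$, and view $\lambda\in\Lambda$ as the
character $\exp(x)\mapsto\exp(\lambda(x))$ of $T$. Then
$\lambda\mapsto c_1(\lambda)$ extends to a ring isomorphism
$S^*(\Lambda)\cong H^{2*}(BT;\ZZ)$ \cite{Borel}.
\end{enumerate}

\section{The example of the cyclic groups}\label{sec:cyclic}

Let $n\geq2$ and $C_n=\frac1n\ZZ/\ZZ$. For $a\in C_n$, let $\bar a$ be its
representative in $[0,1)$. Put
\[
 \chi(a)=\exp(\bar a),\qquad
 \eps(a,b)=\bar a+\bar b-\overline{a+b},\qquad
 \omega_n(a,b,c)=\exp\big(\eps(a,b)\,\bar c\big).
\]
So $\eps(a,b)\in\{0,1\}$ is the carry in the addition of $a$ and $b$. As the
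coboundary of a real lift of $\chi$, it is an integral 2-cocycle representing
$\beta(\chi)$.

\begin{Lemma}\label{lem}
The function $\omega_n$ is a $3$-cocycle, its class has order exactly $n$, and
\[
 \beta[\omega_n]=c_1(\chi)^2.
\]
\end{Lemma}

\begin{proof}
Since $\eps$ is a cocycle, the real lift $w(a,b,c)=\eps(a,b)\,\bar c$ of
$\omega_n$ has coboundary
\begin{align*}
 \delta w(a,b,c,d)
 &=\big(\eps(b,c)-\eps(a+b,c)+\eps(a,b+c)\big)\,\bar d
   +\eps(a,b)\big(\bar c-\overline{c+d}\big)\\
 &=\eps(a,b)\,\eps(c,d).
\end{align*}
This is an integer, so $\omega_n$ is a cocycle, and
$\beta[\omega_n]=\beta(\chi)^2$. For the identity character of $U(1)$, the classes
$\beta(\mathrm{id})$ and $c_1(\mathrm{id})$ both generate
$H^2(BU(1);\ZZ)\cong\ZZ$, so they have the same square. Pulling back along $\chi$
gives $\beta(\chi)^2=c_1(\chi)^2$.

For the order, let $u\in C_n$ be the class of $\frac1n$, and consider the
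homomorphism
\[
 \nu(\omega)=\prod_{b\in C_n}\omega(u,b,u)
\]
on 3-cochains. It is trivial on coboundaries, because the product of the terms
\[
 \delta h(u,b,u)=\frac{h(b,u)}{h(u+b,u)}\cdot\frac{h(u,b+u)}{h(u,b)}
\]
telescopes. Adding $u$ to $b$ produces a carry only for $b=-u$, so
$\nu(\omega_n)=\exp(1/n)$, which has order $n$. Finally, $\omega_n^n=1$.
\end{proof}

\section{The classification}\label{sec:class}

By (ii) and (iii), we have
\begin{equation}\label{eq:iso}
 H^3_\gp(T;U(1))\cong H^4(BT;\ZZ)\cong S^2(\Lambda).
\end{equation}
An element $q=\sum_i\lambda_i\mu_i$ of $S^2(\Lambda)$ is an integral quadratic
form $q(m)=\sum_i\lambda_i(m)\mu_i(m)$ on $\Lat$. As in \cite{Ganter}, we identify
it with the even symmetric bilinear form
$\sum_i(\lambda_i\otimes\mu_i+\mu_i\otimes\lambda_i)$, that is, with
\begin{equation}\label{eq:polar}
 (k,l)\longmapsto q(k+l)-q(k)-q(l).
\end{equation}
This form is said to \emph{classify} a multiplicative bundle gerbe on $T$ if
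\eqref{eq:iso} takes the class of the gerbe to $q$.

\begin{Theorem}[{Ganter \cite[Theorem~4.1]{Ganter}}]\label{thm}
For every integral bilinear form $J$ on $\Lat$, the multiplicative bundle gerbe
$\mG_{-J}$ is classified by $I=J+J^t$.
\end{Theorem}

\begin{proof}
Let $q\in S^2(\Lambda)$ correspond to $[\mG_{-J}]$. By \eqref{eq:polar}, it
suffices to show that $q(m)=J(m,m)$ for all $m\in\Lat$. Fix $m$ and $n\geq2$. We
compute in two ways the pullback of $[\mG_{-J}]$ along the homomorphism
\[
 \iota\colon\ C_n\longrightarrow T,\qquad a\longmapsto\exp(\bar am).
\]
First, a weight $\lambda$ pulls back to $\chi^{\lambda(m)}$. Hence $c_1(\lambda)$
pulls back to $\lambda(m)\,c_1(\chi)$, and $q$ to $q(m)\,c_1(\chi)^2$. Since
$\beta$ is a natural isomorphism, Lemma~\ref{lem} gives
\begin{equation}\label{eq:first}
 \iota^*[\mG_{-J}]=[\omega_n]^{q(m)}.
\end{equation}
Second, the pullback of $\LE_{-J}$ has the unit section
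$\tau(a,b)=\sigma(\bar am,\bar bm)$. We have
$\overline{a+b}\,m=\bar am+\bar bm-\eps(a,b)m$, so \eqref{eq:shift}, with $-J$ in
place of $J$, yields
\begin{align*}
 \tau(a+b,c)&=\exp\big({-}\eps(a,b)\,\bar c\,J(m,m)\big)\,
              \sigma(\bar am+\bar bm,\,\bar cm),\\
 \tau(a,b+c)&=\sigma(\bar am,\,\bar bm+\bar cm).
\end{align*}
Substituting in \eqref{eq:omega} and using \eqref{eq:alpha}, we find
$\omega(a,b,c)=\exp\big(\eps(a,b)\,\bar c\,J(m,m)\big)$. That is,
\begin{equation}\label{eq:second}
 \iota^*[\mG_{-J}]=[\omega_n]^{J(m,m)}.
\end{equation}
As $[\omega_n]$ has order $n$, equations \eqref{eq:first} and \eqref{eq:second}
show that $n$ divides $q(m)-J(m,m)$. This holds for every $n\geq2$, so
$q(m)=J(m,m)$.
\end{proof}

\begin{Corollary}
Every multiplicative bundle gerbe on $T$ is isomorphic to some $\mG_J$. For two
integral bilinear forms $J$ and $K$ on $\Lat$, the following are equivalent:
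\begin{enumerate}
\item[(a)] $\mG_J$ and $\mG_K$ are isomorphic,
\item[(b)] their restrictions to each finite cyclic subgroup of $T$ are
isomorphic,
\item[(c)] $J+J^t=K+K^t$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm}, the class $\sum_i\lambda_i\mu_i$ is that of $\mG_J$ for
$J=-\sum_i\lambda_i\otimes\mu_i$. So the first claim follows from (i), and so does
the implication from (c) to (a). Clearly (a) implies (b). Each map $\iota$ above
has finite cyclic image, so (b) and \eqref{eq:second} give
$J(m,m)\equiv K(m,m)$ modulo $n$ for all $m$ and $n$. Hence $J(m,m)=K(m,m)$ for
all $m$, which is equivalent to (c).
\end{proof}

\begin{Remark}\label{rem:credit}
Lemma~\ref{lem} and the invariant $\nu$ are standard, and we have included the
proof to keep the argument complete. The cocycle $\omega_n$ can be found in
Joyal and Street \cite[Section~3]{JS}. Epa and Ganter \cite[Section~3]{EG} realize
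its 2-group inside the strict model of the categorical circle, and
\eqref{eq:second} is the counterpart of their calculation for line bundles and
arbitrary~$J$. They take the class of the categorical circle as known from
\cite{Ganter}. The identity $\delta w=\eps\cup\eps$ is used, for measurable cochains
on the whole circle, by Bischoff and Karmakar \cite{BK} in their work on
anomalies of lattice conformal nets. Passing to finite groups spares us any
comparison between measurable cohomology and the classes of gerbes. Probing the
cohomology of a classifying space with finite or discrete subgroups is a
classical idea; see, for instance, Milnor \cite{Milnor}. Our contribution is the
observation that the calculation on cyclic groups is already enough to prove
Theorem~\ref{thm}.
\end{Remark}

\end{document}
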